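\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Or}{{\rm Or}}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Cycle type singularities and free actions]
{The integral monodromy of the cycle type singularities via a free action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Orlik's conjecture (1972) describes the monodromy of an isolated
quasihomogeneous singularity over the integers. Hertling and Mase (2020)
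proved it for the cycle type singularities, using explicit cycles and a
spectral sequence due to Cooper. We give a short proof which needs
neither. The monodromy lies in a cyclic group which acts freely on the
Milnor fiber. Schanuel's lemma therefore determines the Milnor lattice
up to free summands over the group ring, and linear algebra removes
these summands.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}\label{c1}

\noindent
This note is about the monodromy on the Milnor lattice of a cycle type
singularity. Orlik predicted its conjugacy class over $\Z$, Hertling and
Mase confirmed the prediction, and we give a new proof of their theorem.
We first recall the terminology of \cite{HM20}.

\begin{definition}\label{t1.1}
(a) Let $p\in\Z[t]$ be a product of distinct cyclotomic polynomials.
The lattice $\Z[t]/(p)$, together with multiplication by $t$, is the
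{\it Orlik block} $\Or(p)$.

\medskip
(b) Let $h$ be an automorphism of finite order of a $\Z$-lattice $H$.
A {\it standard decomposition into Orlik blocks} of $(H,h)$ is an
isomorphism $(H,h)\cong\bigoplus_{i=1}^l\Or(p_i)$ in which $p_{i+1}$
divides $p_i$ for $i<l$, and $p_l\neq1$.
\end{definition}

Let $f\in\C[x_1,...,x_n]$, $n\geq2$, be an {\it isolated quasihomogeneous
singularity}. This means that $0$ is the only critical point of $f$, and
that all monomials of $f$ have degree $1$ with respect to some weights
$w_1,...,w_n\in(0,1)\cap\Q$. Its Milnor fiber is $F:=f^{-1}(1)$, and its
Milnor lattice is $H_{Mil}:=H_{n-1}(F,\Z)$. We write $\mu$ for the rank
of this lattice and $h_{Mil}$ for the monodromy on it.

\begin{conjecture}\label{t1.2}
{\rm (Orlik \cite[Conjecture 3.1]{Or72})}
A standard decomposition of $(H_{Mil},h_{Mil})$ into Orlik blocks
always exists.
\end{conjecture}

The {\it cycle type singularities} are the polynomials
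\begin{equation}\label{1.1}
f=\sum_{j=1}^n x_j^{a_j}x_{j+1}\qquad
(n\geq2,\ a_j\in\N=\{1,2,...\}),
\end{equation}
with indices read modulo $n$. If $n$ is even, one requires $a_j>1$ for
some even $j$ and for some odd $j$. They are isolated quasihomogeneous
singularities, see \cite[Lemma 4.1]{HZ19}. The weights solve the linear
system
\begin{equation}\label{1.2}
a_jw_j+w_{j+1}=1\qquad(j=1,...,n),
\end{equation}
whose determinant is
$$d:=a_1\cdots a_n-(-1)^n\geq2.$$
By Cramer's rule the numbers $v_j:=dw_j$ are integers. Put
$$q:=\gcd(d,v_1),\qquad b:=d/q.$$

\begin{theorem}\label{t1.3}
{\rm (Hertling and Mase \cite[Theorem 1.3]{HM20})}
Every cycle type singularity satisfies Conjecture \ref{t1.2}.
Explicitly,
$$(H_{Mil},h_{Mil})\cong
\begin{cases}
(q-1)\,\Or(t^b-1)\oplus\Or\bigl(\frac{t^b-1}{t-1}\bigr)
&\text{for odd }n,\\[1mm]
q\,\Or(t^b-1)\oplus\Or(t-1)&\text{for even }n.
\end{cases}$$
\end{theorem}

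The proof in \cite{HM20} corrects and completes work of Cooper
\cite{Co82}. It replaces the Milnor fiber by an explicit cell complex,
constructs cycles in this complex, and shows with a spectral sequence
that they generate the homology.

Our proof uses only three properties of $F$. It is a smooth affine
variety of dimension $n-1$, its reduced homology is concentrated in
degree $n-1$, and a cyclic group of order $d$ containing the geometric
monodromy acts freely on it. These properties make the chains of $F$ the
beginning of a free resolution of $\Z$ over the group ring. Comparison
with the periodic resolution of a cyclic group then identifies
$H_{Mil}$. The method is classical in homotopy theory; its sources are
named in the Remarks \ref{t4.1}.

Section \ref{c2} proves three elementary lemmas on modules. Section
\ref{c3} produces the resolution. Section \ref{c4} writes down the free
action and deduces Theorem \ref{t1.3}. No result of \cite{Co82} or
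\cite{HM20} is used.

\section{Algebraic results}\label{c2}

\noindent
In this section $d\geq2$ is any integer, and
$$R:=\Z[t]/(t^d-1),\qquad N:=1+t+...+t^{d-1}\in R.$$
We regard $\Z$ as the $R$-module $R/(t-1)$. An {\it $R$-lattice} is an
$R$-module which is free of finite rank over $\Z$. Two $R$-modules $M$
and $M'$ are {\it stably isomorphic} if $M\oplus R^k\cong M'\oplus R^m$
for some $k,m\geq0$.

The first lemma is a case of Schanuel's lemma.

\begin{lemma}\label{t2.1}
Let
\begin{equation}\label{2.1}
0\to H\to C_{n-1}\to\cdots\to C_0\to\Z\to0
\end{equation}
be an exact sequence of $R$-modules in which each $C_i$ is free of finite
rank. Then $H$ is stably isomorphic to $R/(N)$ for odd $n$, and to $\Z$
for even $n$.
\end{lemma}

{\bf Proof:}
Let $\alpha:C\to M$ and $\alpha':C'\to M'$ be surjections from free
modules of finite rank. We claim that if $M$ and $M'$ are stably
isomorphic, then so are $\ker\alpha$ and $\ker\alpha'$. Adding identity
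maps of free modules to $\alpha$ and $\alpha'$ does not change the
kernels, so we can assume $M=M'$. The module
$$\{(x,x')\in C\oplus C'\,|\,\alpha(x)=\alpha'(x')\}$$
maps onto $C'$ with kernel $\ker\alpha$, and onto $C$ with kernel
$\ker\alpha'$. Both maps split, so
$\ker\alpha\oplus C'\cong\ker\alpha'\oplus C$. This proves the claim.

Now cut \eqref{2.1} into short exact sequences
$0\to K_{i+1}\to C_i\to K_i\to0$, with $K_0=\Z$ and $K_n=H$. Compare
them alternately with the exact sequences
$$0\to R/(N)\xrightarrow{\ t-1\ }R\to\Z\to0,\qquad
0\to\Z\xrightarrow{\ N\ }R\to R/(N)\to0.$$
By the claim and induction, $K_i$ is stably isomorphic to $R/(N)$ for
odd $i$, and to $\Z$ for even $i$. \hfill$\Box$

\bigskip
The second lemma removes the free summands.

\begin{lemma}\label{t2.2}
(a) Let $P$ be a module over a commutative ring $S$.
If $P\oplus S^k\cong S^{k+1}$, then $P\cong S$.

(b) Let $H$ be an $R$-lattice and $p\in R$.
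If $H\oplus R^k\cong R/(p)\oplus R^k$, then $H\cong R/(p)$.

(c) Let $H$ be an $R$-lattice.
If $H\oplus R^k\cong\Z\oplus R^{k+1}$, then $H\cong\Z\oplus R$.
\end{lemma}

{\bf Proof:}
(a) Use the decomposition
$\Lambda^j(P\oplus S^k)=\bigoplus_i\Lambda^iP\otimes\Lambda^{j-i}S^k$.
For $i\geq2$ it shows that $\Lambda^iP\cong\Lambda^iP\otimes\Lambda^kS^k$
is a summand of $\Lambda^{k+i}S^{k+1}=0$. Hence for $j=k+1$ only the term
with $i=1$ remains, and
$S\cong\Lambda^{k+1}S^{k+1}\cong P\otimes\Lambda^kS^k\cong P$.

\medskip
(b) Multiplying by $p$ gives $pH\oplus(pR)^k\cong(pR)^k$. So the
sublattice $pH$ of $H$ has rank $0$, that is, $pH=0$. Reducing the given
isomorphism modulo $p$ now gives $H\oplus S^k\cong S^{k+1}$ with
$S=R/(p)$. Apply (a).

\medskip
(c) Write $E:=\Z e_0\oplus R^{k+1}$, where $te_0=e_0$. By assumption
there is a surjection $\varphi:E\to R^k$ with kernel isomorphic to $H$.
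We look for a free complement $L$ of $\Z e_0$ with $\varphi(L)=R^k$.

Modulo $t-1$, the restriction of $\varphi$ to $R^{k+1}$ is a homomorphism
$\Z^{k+1}\to\Z^k$, so it kills a primitive vector $e_1$. Extend $e_1$ to a
basis $e_1,...,e_{k+1}$ of $\Z^{k+1}$, and view this as an $R$-basis of
$R^{k+1}$. Then
\begin{equation}\label{2.2}
\varphi(e_1)\in(t-1)R^k.
\end{equation}
Let $L\subset E$ be the submodule generated by $e_0+e_1,e_2,...,e_{k+1}$.
These elements project to a basis of $R^{k+1}$, so $L\cong R^{k+1}$ and
$E=\Z e_0\oplus L$.

The module $Q:=R^k/\varphi(L)$ is generated by the class of
$\varphi(e_0)$, hence $(t-1)Q=0$. By \eqref{2.2}, $\varphi(e_1)$ vanishes
in $Q$. Then so does $\varphi(e_0)=\varphi(e_0+e_1)-\varphi(e_1)$.
Therefore $Q=0$ and $\varphi(L)=R^k$.

As $R^k$ is free, $\varphi$ maps some submodule $L'\subset L$
isomorphically onto $R^k$. Then
$$H\cong E/L'\cong\Z\oplus L/L'\qquad\text{and}\qquad
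L/L'\oplus R^k\cong L\cong R^{k+1}.$$
Part (a) gives $L/L'\cong R$. \hfill$\Box$

\bigskip
The third lemma passes from $t$ to a power of $t$. It is a variant of
\cite[Lemma 2.3]{HM20}, and the idea of the proof is the same.

\begin{lemma}\label{t2.3}
Let $0<v<d$, $q=\gcd(d,v)$ and $b=d/q$. Then
$$(R,t^v)\cong q\,\Or(t^b-1),\qquad
(R/(N),t^v)\cong(q-1)\,\Or(t^b-1)\oplus
\Or\bigl(\tfrac{t^b-1}{t-1}\bigr).$$
\end{lemma}

{\bf Proof:}
Multiplication by $s:=t^v$ permutes $1,t,...,t^{d-1}$ in $q$ cycles of
length $b$, with representatives $1,t,...,t^{q-1}$. So these
representatives are a basis of $R$ over the subring
$A:=\Z[s]$, which is isomorphic to $\Z[T]/(T^b-1)$. This is the first
claim. In this basis, replace $1$ by $u:=1+t+...+t^{q-1}$. We have
$N=(1+s+...+s^{b-1})u$ and $RN=\Z N=AN$. Thus
$R/(N)\cong A^{q-1}\oplus A/(1+s+...+s^{b-1})$ as an $A$-module.
\hfill$\Box$

\section{Free actions, cells and chains}\label{c3}

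\noindent
Here $f$ may be any isolated quasihomogeneous singularity in $n\geq2$
variables. We need the following classical facts.

\begin{theorem}\label{t3.1}
(a) {\rm \cite[Theorem 6.5 and Lemma 9.4]{Mi68}}
The Milnor fiber $F$ is homotopy equivalent to a bouquet of $\mu$ spheres
of dimension $n-1$. The monodromy $h_{Mil}$ is induced by the linear map
$$\Phi:=\diag(e^{2\pi iw_1},...,e^{2\pi iw_n}).$$

(b) {\rm \cite[Theorem 1]{MO70}}
$\mu=\prod_{j=1}^n(1-w_j)/w_j$.

\medskip
(c) {\rm (Andreotti and Frankel \cite{AF59}, see
\cite[Theorem 7.2]{Mi63})}
A smooth complex affine variety of dimension $m$ is homotopy equivalent
to a finite CW complex of dimension at most $m$.
\end{theorem}

Finiteness in (c) is not stated in \cite[Theorem 7.2]{Mi63}, but it
follows from the proof there. The cells correspond to the critical
points of the squared distance from a generic point. These points are
nondegenerate, so they form a discrete semialgebraic set, and such a set
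is finite.

\begin{theorem}\label{t3.2}
Let $g\in GL(n,\C)$ have finite order $d\geq2$ and satisfy $f\circ g=f$.
Suppose that the group $\Gamma:=\langle g\rangle$ acts freely on $F$.
Make $H_{Mil}$ a module over $R=\Z[t]/(t^d-1)$ by letting $t$ act as
$g_*$. Then $H_{Mil}$ is stably isomorphic to $R/(N)$ for odd $n$, and to
$\Z$ for even $n$.
\end{theorem}

{\bf Proof:}
The variety $F$ is smooth and affine of dimension $n-1$. Because the
finite group $\Gamma$ acts freely, the same is true of $F/\Gamma$, and
$F\to F/\Gamma$ is a covering with group $\Gamma$. Theorem \ref{t3.1} (c)
gives a homotopy equivalence $Y\to F/\Gamma$, where $Y$ is a finite CW
complex of dimension at most $n-1$. Pulling the covering back gives a
covering $\widetilde Y\to Y$ with group $\Gamma$, and a
$\Gamma$-equivariant map $\widetilde Y\to F$ which is a homotopy
equivalence.

Lift the cells of $Y$ to $\widetilde Y$. The group $\Gamma$ permutes the
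lifted cells freely, so the cellular chain groups
$C_i:=C_i(\widetilde Y)$ are free $R$-modules of finite rank. They vanish
for $i\geq n$. By Theorem \ref{t3.1} (a), the complex $C_\bullet$ has
homology $\Z$ in degree $0$, homology $H_{Mil}$ in degree $n-1$, and no
other homology. Hence
$$0\to H_{Mil}\to C_{n-1}\to\cdots\to C_0\to\Z\to0$$
is an exact sequence of $R$-modules, and Lemma \ref{t2.1} applies.
\hfill$\Box$

\section{Proof of the main result}\label{c4}

\noindent
Let $f$ be a cycle type singularity \eqref{1.1}, with $d,v_j,q,b$ as in
section \ref{c1}. By \eqref{1.2}, $1-w_{j+1}=a_jw_j$. So Theorem
\ref{t3.1} (b) gives
\begin{equation}\label{4.1}
\mu=a_1\cdots a_n=d+(-1)^n.
\end{equation}

\medskip
{\bf Step 1: the free action.}
Put $\zeta:=e^{2\pi i/d}$ and
$$c_1:=1,\qquad c_{j+1}:=-a_jc_j\ \text{ for }1\leq j<n,\qquad
g:=\diag(\zeta^{c_1},...,\zeta^{c_n}).$$
The map $g$ preserves each monomial of $f$, because $a_jc_j+c_{j+1}=0$
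for $j<n$, and
$$a_nc_n+c_1=1-(-1)^na_1\cdots a_n=-(-1)^nd.$$
Each $c_j$ divides $a_1\cdots a_n=d\pm1$ and is therefore prime to $d$.
So all eigenvalues of $g$ are primitive $d$-th roots of unity. Hence $g$
has order $d$, and $\langle g\rangle$ acts freely on $\C^n-\{0\}$, in
particular on $F$.

\medskip
{\bf Step 2: the module.}
Let $t$ act on $H_{Mil}$ as $g_*$. Theorem \ref{t3.2} gives $k,m\geq0$
with
$$H_{Mil}\oplus R^k\cong
\begin{cases}
R/(N)\oplus R^m&\text{for odd }n,\\
\Z\oplus R^m&\text{for even }n.
\end{cases}$$
Compare the ranks over $\Z$, using \eqref{4.1}. For odd $n$ we get
$d-1+kd=d-1+md$, so $m=k$. For even $n$ we get $d+1+kd=1+md$, so $m=k+1$.
Parts (b) and (c) of Lemma \ref{t2.2} now give
\begin{equation}\label{4.2}
H_{Mil}\cong
\begin{cases}
R/(N)&\text{for odd }n,\\
R\oplus\Z&\text{for even }n.
\end{cases}
\end{equation}

\medskip
{\bf Step 3: the monodromy.}
By \eqref{1.2}, $v_{j+1}\equiv-a_jv_j$ modulo $d$, and so
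$v_j\equiv c_jv_1$ modulo $d$ for $j=1,...,n$. Thus $\Phi=g^{v_1}$, and
$h_{Mil}$ is multiplication by $t^{v_1}$. Applying Lemma \ref{t2.3} with
$v=v_1$ to \eqref{4.2} gives the isomorphisms in Theorem \ref{t1.3}. They
are standard decompositions, since $t-1$ and $\frac{t^b-1}{t-1}$ divide
$t^b-1$. Theorem \ref{t1.3} is proved. \hfill$\Box$

\begin{remarks}\label{t4.1}
(i) The plan of describing a root of the monodromy first, and then taking
a power, is not new. Orlik and Randell \cite{OR77} found such a root for
the chain type singularities. In \cite{HM20}, $g$ appears as the cyclic
shift of $d$ explicit cycles, and \eqref{4.2} can be read off from the
results there. Our Step 2 replaces Cooper's deformation lemma, the
sections 3 and 4 of \cite{HM20}, and Lemma 2.4 of \cite{HM20}. In
exchange, it does not provide explicit cycles, which \cite{HM20} does.
The splitting problem for even $n$, which was overlooked in \cite{Co82}
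(see \cite[Remarks 5.1]{HM20}), is settled here by Lemma \ref{t2.2} (c).

\medskip
(ii) Applying Schanuel's lemma to the chains of a covering and then
cancelling free summands is a standard technique for finite complexes
with finite fundamental group. See Swan \cite{Sw60} and Dyer
\cite{Dy76}, \cite{Dy79}. The last paper studies cancellation for the
analogues of both modules in \eqref{4.2} over more general finite groups.
Lemma \ref{t2.2} (a) is folklore, and (c) is a very special case of
Jacobinski's cancellation theorem \cite{Ja68}.

Over $\C$, the action of a finite symmetry group on the homology of the
Milnor fiber was described by Wall \cite{Wa80}. For a free cyclic action,
its character is obtained by counting cells in \cite[3.1]{SV26}. What
seems to be new here is only the observation that the integral technique
applies to $F/\Gamma$ and proves Theorem \ref{t1.3}.
\end{remarks}

\begin{remark}\label{t4.2}
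With one more citation, the argument proves Conjecture \ref{t1.2} for
every $f$ whose weights all have the same reduced denominator $d$.
In this case $\Phi$ has order $d$ and $\langle\Phi\rangle$ acts freely on
$F$. Theorem \ref{t3.2} with $g=\Phi$ gives
$$H_{Mil}\oplus R^k\cong R/(p)\oplus R^m\quad\text{with }p\in\{N,t-1\}.$$
Some $d$-th root of unity is not a zero of $p$. Its multiplicity as an
eigenvalue of $h_{Mil}$ is $m-k$, so $m\geq k$. If $m=k$, use Lemma
\ref{t2.2} (b). If $m>k$, use the following case of Jacobinski's theorem
(\cite{Ja68}, see \cite[\S51]{CR87}): if $M$ and $M'$ are $R$-lattices
with $M\oplus R^k\cong M'\oplus R^k$, and $R$ is a direct summand of
$M'$, then $M\cong M'$. In both cases
$(H_{Mil},h_{Mil})\cong(m-k)\,\Or(t^d-1)\oplus\Or(p)$.
\end{remark}

\end{document}
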